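\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CE{{\mathscr E}}
\def\CF{{\mathscr F}}
\def\CG{{\mathscr G}}
\def\CH{{\mathscr H}}
\def\CK{{\mathscr K}}
\def\CM{{\mathscr M}}
\def\CO{{\mathscr O}}
\def\CV{{\mathscr V}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{When some groupoid suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

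\begin{abstract}
Street gave conditions under which a category and its core groupoid have equivalent categories of linear representations. We show that, over the integers, his conditions are forced by any equivalence with the representations of any groupoid. The factorization system is part of the conclusion, and automorphism groups may be infinite. We assume only that idempotents split and that a weak form of Fitting's lemma holds; Street's conditions imply both. An integral domain can take the place of the integers exactly when no prime number is invertible in it.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\CF$ be the category of finite sets and partial injections, and let $\CG$ be its core, the groupoid of finite sets and bijections. Functors from $\CF$ to abelian groups amount to functors from $\CG$ to abelian groups \cite{CEF}, and Lack and Street \cite{LS} give many more examples of the kind. Using a theorem of Kov\'acs \cite{Kovacs}, Kuhn \cite{Kuhn} found such an equivalence for finite vector spaces over a finite field, provided that the characteristic is invertible in the ring of coefficients.

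Write $\CV$ for the category of modules over a commutative ring $R$. Say that a groupoid $\CH$ \emph{suffices} for a category $\CF$ over $R$ when there is an $R$-linear equivalence $[\CF,\CV]\simeq[\CH,\CV]$. Street \cite{Street} raises the problem of finding the categories for which some groupoid suffices. His main theorem says that the core suffices, by a specific functor $\widehat M$, under three conditions: $\CF$ has a proper factorization system, each object has finitely many subobjects, and a certain Idempotent Axiom holds.

The closest converses known to us are due to Li \cite{Li1,Li2}. For generalized Reedy categories with finite hom-sets, and under projectivity assumptions, he characterizes when the particular functor defined by the standard modules is an equivalence. This leaves open whether a category that fails Street's conditions could be matched with a groupoid in some other way. For finite monoids over $\C$ the Munn--Ponizovskii theorem decides such questions (see \cite[Chapter 5]{Steinberg}), and Coleman \cite{Coleman} studied finite semigroups whose algebras over a field are group algebras.

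We consider arbitrary equivalences, arbitrary groupoids and infinite hom-sets. Let $R$ be $\Z$, or any integral domain in which no prime number is invertible. Let $\CF$ be a category in which idempotents split and which has the Fitting property of Definition~\ref{fitting}. Theorem~\ref{main} says that \emph{some groupoid suffices for $\CF$ over $R$ if and only if $\CF$ satisfies all three of Street's conditions}. In that case the core suffices over every ring. Moreover, every equivalence over $R$ is $\widehat M$ composed with Morita equivalences between group algebras.

The Fitting property holds when hom-sets are finite, and also when there is a proper factorization system with the descending chain condition on subobjects. So it holds throughout the setting of Street's theorem. In Section~\ref{automatic} we dispense with it for von Neumann regular categories, for categories with binary products or coproducts, and for categories without nontrivial automorphisms. We have not been able to dispense with it in general; Remark~\ref{open} isolates the one question that remains. Section~\ref{other} shows that the theorem fails as soon as one prime is invertible, although for finite hom-sets and a given proper factorization system a converse holds over every nonzero ring.

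The proof plays the basis of morphisms against the basis of group elements, using the traces of Kaplansky and of Hattori and Stallings. One ingredient is recent, namely the proof of the Bass trace conjecture in the preprint \cite{OpenAI}. It is not needed for Theorem~\ref{main} when each object is known to have finitely many split subobjects, as under Street's finiteness hypothesis.

\section{Review of factorization systems and retracts}

All categories are small. We write $\CG$ for the core of $\CF$, and $RX$ for the free $R$-module on a set $X$. The $R$-linear category $R\CF$ has hom-modules $R\CF(A,B)$. A category is \emph{idempotent complete} when its idempotents split. Passing to the idempotent completion does not change $[\CF,\CV]$. A \emph{split subobject} of $A$ is an isomorphism class of split monomorphisms into $A$.

An orthogonal factorization system $(\CE,\CM)$ is \emph{proper} when $\CE$ consists of epimorphisms and $\CM$ of monomorphisms. We say that it satisfies \emph{Street's conditions over $R$} when each object has finitely many $\CM$-subobjects and the following holds.

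\medskip
\noindent\textbf{Idempotent Axiom.} There are elements $p_A\in R\CF(A,A)$, one for each object $A$, such that, for all $f\colon A\to B$ in $\CF$,
\begin{itemize}
\item[p0.] $p_A$ is idempotent;
\item[p1.] $fp_A=0$ if $f\notin\CM$;
\item[p2.] $p_Bf=0$ if $f\notin\CE$;
\item[p3.] $fp_A=p_Bf$ if $f$ is invertible;
\item[p4.] $1_A-p_A$ is a linear combination of endomorphisms lying in neither $\CE$ nor $\CM$.
\end{itemize}

\begin{theorem}[{Street \cite[Section 3]{Street}}]\label{street}
Under these conditions there is an equivalence $\widehat M\colon[\CG,\CV]\to[\CF,\CV]$. Its inverse is the retract of the restriction functor that sends $F$ to $(p_AFA)_A$.
\end{theorem}

Street's conditions over $\Z$ imply the same conditions over every commutative ring. Recall that $\CF$ is \emph{von Neumann regular} when each morphism $f$ satisfies $fgf=f$ for some $g$.

\begin{lemma}\label{fs}
\begin{itemize}
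\item[(a)] If $\CF$ has a proper factorization system, then it is idempotent complete, split monomorphisms lie in $\CM$, and split epimorphisms lie in $\CE$.
\item[(b)] If every morphism is a split epimorphism followed by a split monomorphism, then these two classes form a proper factorization system, and there is no other. This applies to every idempotent complete von Neumann regular category.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $me$ is idempotent, with $m\in\CM$ and $e\in\CE$, then cancellation gives $em=1$. If $me$ is a split monomorphism, then so is the epimorphism $e$, which is therefore invertible. The last claim is dual.

(b) If $mh=ke$, where $m$ is monic and $es=1$, then $hs$ is the unique diagonal. So we have a proper factorization system. In any other one, a member of $\CM$ is monic, so its split epimorphic part is invertible. With (a) and duality this gives uniqueness. Finally, if $fgf=f$ and $gf=ne$ with $en=1$, then $f=(fn)e$ and $(eg)(fn)=1$.
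\end{proof}

\begin{definition}\label{fitting}
A category has the \emph{Fitting property} when, for each object $A$, every endomorphism of $A$ that is not an epimorphism has a power which factors through an object of which $A$ is not a retract.
\end{definition}

\begin{proposition}\label{fittingexamples}
The category $\CF$ has the Fitting property in each of the following cases.
\begin{itemize}
\item[(a)] It has a proper factorization system in which every endomorphism in $\CM$ is invertible. This is so if $\CM$-subobjects satisfy the descending chain condition.
\item[(b)] It is idempotent complete and every endomorphism has an idempotent power, as happens when hom-sets are finite.
\end{itemize}
\end{proposition}
\begin{proof}
Let $t\colon A\to A$ fail to be an epimorphism. In case (a) write $t=me$ with $m\colon C\to A$ in $\CM$ and $e\in\CE$. In case (b) split an idempotent power of $t$ as $me$, with $m\colon C\to A$ monic and $e$ epic. In both cases $m$ is not invertible. Suppose that $n\colon A\to C$ is a split monomorphism. Then $mn$ is invertible: in case (a) because it lies in $\CM$, and in case (b) because it is monic and has an idempotent power. So $m$ is a monic split epimorphism and hence invertible, a contradiction.

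For the second sentence of (a), let $m\in\CM(A,A)$. The chain condition gives $m^k=m^{k+1}u$ for some $k$ and $u$. Hence $mu=1$ and $m$ is invertible.
\end{proof}

\section{Preliminaries on group algebras}\label{prelim}

\emph{In Sections~\ref{prelim}--\ref{automatic}, $R$ is an integral domain in which no prime number is invertible, and $K$ is its field of fractions.} Thus $R$ has characteristic zero and $R\cap\Q=\Z$. Every finitely generated subring of $R$ embeds in $\C$.

Let $H$ be a group. For a square matrix $x=\sum_h x_hh$ over $RH$ and a conjugacy class $c$, put $\tau_c(x)=\sum_{h\in c}\tr x_h$. Write $\tau$ for $\tau_{\{1\}}$. A finitely generated projective right $RH$-module $P$ is the image of an idempotent matrix $e$, and then $\End P=eM_n(RH)e$. Put $\tau_c(P)=\tau_c(e)$. The \emph{augmentation rank} of $P$ is
\[
\varepsilon(P)=\dim_K(P\otimes_{RH}K)=\sum_c\tau_c(P),
\]
where $H$ acts trivially on $K$. We call $P$ a \emph{progenerator} when $RH$ is a direct summand of some $P^k$.

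Given finitely many matrices over $RH$, we may embed their coefficients in $\C$ and let them act on $\ell^2(H)^n$. They then lie in a finite von Neumann algebra on which $\tau$ is a faithful positive trace. Write $\rk x$ for the trace of the projection onto the closure of the range of $x$. Then $\rk(xy)\le\min(\rk x,\rk y)$, and $\rk e=\tau(e)$ for idempotent $e$. If $\rk x=\rk y$ and the closure of the range of $x$ is contained in that of $y$, then the two closures are equal. See \cite[Chapter 1]{Luck}.

\begin{lemma}\label{kaplansky}
Let $P$ be a finitely generated projective $RH$-module.
\begin{itemize}
\item[(a)] $\tau(P)$ is a nonnegative integer, and is zero only if $P=0$.
\item[(b)] The only idempotents of $RH$ are $0$ and $1$.
\item[(c)] If $x\in\End P$ and $xy$ is nilpotent for all $y$ in a set that spans $\End P$, then $x=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The trace of a nonzero idempotent matrix over $\C H$ is positive by Kaplansky's theorem and rational by Zalesskii's; see \cite{BV}. Since $R\cap\Q=\Z$, this gives (a), and (b) follows from $\tau(e)+\tau(1-e)=1$.

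If $v$ is nilpotent and $q_k$ is the projection onto $\ker v^k\ominus\ker v^{k-1}$, then $\sum q_k=1$ and $q_kvq_k=0$. So $\tau(v)=0$. In (c) we therefore have $\tau(xy)=\tau(x\,eye)=0$ for every $y\in M_n(RH)$, and so every coefficient of $x$ vanishes.
\end{proof}

The next lemma is our means of finding idempotents among the morphisms themselves.

\begin{lemma}\label{findidempotent}
Let $X$ be a finite nonempty subset of $\prod_{i=1}^k\End P_i$, where $P_i$ is a finitely generated projective $RH_i$-module. Let $S$ be the multiplicative semigroup generated by $X$. If $X\subseteq SX$, then $sx=x$ for some $x\in X$ and some idempotent $s\in S$.
\end{lemma}
\begin{proof}
Work in the product of the von Neumann algebras, with the sum of the traces. Choose $x_0\in X$ of largest rank $\rho$. All elements of $S$ have rank at most $\rho$. Write successively $x_j=s_{j+1}x_{j+1}$ with $s_{j+1}\in S$ and $x_{j+1}\in X$. Every $x_j$ has rank $\rho$. Since $X$ is finite, some $x=x_j$ recurs, and so $x=sx$ with $s\in S$. The range of $x$ lies in that of $s$, and $\rk s\le\rk x$, so the two ranges have the same closure. As $s$ is the identity on that closure, $s^2=s$.
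\end{proof}

The following two lemmas are known, in substance, from Linnell \cite[Lemma 4.1]{Linnell}, Swan \cite{Swan} and Bass \cite{Bass}. We include proofs for our rings $R$; the first uses the counting argument of Cliff \cite{Cliff}.

\begin{lemma}\label{linnell}
If $c$ is a class of elements of finite order greater than $1$, then $\tau_c(P)=0$.
\end{lemma}
\begin{proof}
Let $p$ be a prime dividing that order, let $R_0$ be the subring generated by the coefficients of $e$, and fix $r\ge1$. For $k\ge r$, expand $\tau_c(e)=\tau_c(e^{p^k})$ as a sum over words of length $p^k$ in the support of $e$. The terms are invariant under cyclic rotation of words, so each orbit of size at least $p^r$ contributes an element of $p^rR_0$. A word in a smaller orbit is the $p^{k-r+1}$-th power of one of the finitely many words of length $p^{r-1}$. If $k$ is large, its value in $H$ has either infinite order or order prime to $p$, so it contributes nothing. Hence $\tau_c(e)\in\bigcap_rp^rR_0$. This intersection is zero by Krull's theorem, because $p$ is not a unit of the noetherian domain $R_0$.
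\end{proof}

\begin{lemma}\label{swan}
If $L\supseteq R$ is a field and $V$ is a finite-dimensional left $LH$-module, then $\dim_L(P\otimes_{RH}V)=\varepsilon(P)\dim_LV$.
\end{lemma}
\begin{proof}
We may replace $H$ by the subgroup generated by the support of $e$. Then $V$ is given by $\varrho\colon H\to GL_m(R_1)$, where $R_1\subseteq L$ is a finitely generated ring containing the coefficients of $e$. The dimension on the left is $\tr\varrho(e)$. Modulo a maximal ideal $\mathfrak m$ of $R_1$, the representation $\varrho$ factors through a finite quotient $\bar H$ of $H$. Apply Lemma~\ref{linnell} to the image of $e$ over $R\bar H$. It gives $\tr\varrho(e)\equiv m\,\varepsilon(P)\pmod{\mathfrak m}$. The maximal ideals of $R_1$ have zero intersection.
\end{proof}

\begin{theorem}[Bass trace conjecture \cite{OpenAI}]\label{bass}
For every group $H$, every idempotent matrix $e$ over $\C H$, and every class $c$ of elements of infinite order, $\tau_c(e)=0$.
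\end{theorem}

With Lemma~\ref{linnell} this yields
\begin{equation}\label{weakbass}
\tau(P)=\varepsilon(P)
\end{equation}
for every finitely generated projective $RH$-module $P$.

We can now settle the case of one monoid and one group, with no hypothesis on either. Theorem~\ref{bass} is not used.

\begin{proposition}\label{monoid}
Let $T$ be a monoid. If $RT\cong\End P$ as $R$-algebras, for a progenerator $P$ over some $RH$, then $T$ is a group.
\end{proposition}
\begin{proof}
If $rm=1$ in $T$, then $1-mr$ is an idempotent of trace $0$, so $mr=1$. Hence the nonunits form an ideal of $T$. So we have two algebra maps $\alpha,\delta\colon RT\to R$, where $\alpha$ is $1$ on all of $T$ and $\delta$ is the indicator function of the units.

Let $\psi\colon RT\to L$ be any $R$-algebra map to a field $L\supseteq R$. By Morita theory the left $RT$-module $L$ is $P\otimes_{RH}V$, where $V=\Hom_{RH}(P,RH)\otimes_{RT}L$ is finite-dimensional over $L$. Lemma~\ref{swan} gives $\varepsilon(P)=\dim V=1$. In particular, taking $\psi=\alpha$, we know that $\varepsilon(P)=1$.

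Put $Z=R[H^{\mathrm{ab}}]$. This commutative ring has no nontrivial idempotents, so $P\otimes_{RH}Z$ is projective of constant rank $1$. We obtain a surjective algebra map
\[
\pi\colon RT\longrightarrow\End_Z(P\otimes_{RH}Z)=Z .
\]
Since $H$ acts on each $V$ above through $H^{\mathrm{ab}}$, \emph{every $\psi$ factors through $\pi$}.

Suppose that $t\in T$ is not a unit. In the largest commutative quotient $T^{\mathrm{ab}}$ of $T$, let $D$ be the submonoid of divisors of powers of $t$. Let $C$ be the image of $D$ in its group completion $\Gamma$.

Assume first that $t$ is invertible in $C$. Then $tsv=v$ for some $s,v\in D$, and so $tst^n=t^n$ for some $n\ge1$. Hence $f=(ts)^n$ is idempotent in $T^{\mathrm{ab}}$. The maps $\pi,\alpha,\delta$ all factor through $RT^{\mathrm{ab}}$, and $\pi(f)$ is $0$ or $1$. But $\alpha(f)=1$ and $\delta(f)=0$, while $\alpha$ and $\delta$ both factor through $\pi$. This is impossible.

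So $t$ is not invertible in $C$. Let $\Gamma'$ be the quotient of $\Gamma$ by the subgroup of elements having a positive power in $C^\times$. It is torsion-free. The image $C'$ of $C$ in $\Gamma'$ has no units other than $1$, and the image of $t$ is not $1$. Now $R\Gamma'$ is a domain whose units are scalar multiples of group elements, so all units of $RC'$ lie in $R$. The complement of $D$ in $T^{\mathrm{ab}}$ is an ideal, and killing it gives an algebra map $\psi\colon RT\to RC'$. This map factors through the surjection $\pi$, and $Z$ is spanned by units. So the image of $\psi$ lies in $R$, whereas $\psi(t)\notin R$.
\end{proof}

\section{Main theorem}\label{mainsection}

Suppose that a groupoid $\CH$ suffices for $\CF$. Let $H_i$, for $i\in\Omega$, be the vertex groups of its components. By Morita theory (see \cite[Section 2]{Street}), $R\CF$ and $R\CH$ have equivalent Cauchy completions; in particular $\CH$ also suffices for $\CF^{\mathrm{op}}$. So there are functors $P_i$ from $\CF$ to finitely generated projective right $RH_i$-modules with the following properties, which hold over any commutative ring.
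\begin{itemize}
\item[M1.] For each $A$, almost all $P_iA$ are zero, and $R\CF(A,B)\cong\bigoplus_i\Hom_{RH_i}(P_iA,P_iB)$.
\item[M2.] Each $RH_i$ is a direct summand of a finite direct sum of modules $P_iA$.
\item[M3.] The equivalence sends a family $(V_i)$ of left modules to the functor $\bigoplus_iP_i(-)\otimes_{RH_i}V_i$.
\end{itemize}
Let $z^i_A\in R\CF(A,A)$ be the projection onto $P_iA$. These are orthogonal idempotents with sum $1_A$, and
\[
fz^i_A=z^i_Bf\qquad\text{for all } f\colon A\to B .
\]
Our aim is to identify them with the idempotents in Street's axiom.

\emph{Up to Theorem~\ref{main}, we assume that $\CF$ is idempotent complete and that $\CH$ suffices for it.} By Lemma~\ref{kaplansky},
\[
d(A)=\sum_i\tau(P_iA)
\]
is a positive integer. If $m\colon B\to A$ is a split monomorphism, then $d(B)\le d(A)$, with equality exactly when $m$ is invertible. In particular, an endomorphism with a one-sided inverse is invertible. Call a retract $B$ of $A$ \emph{proper} when $d(B)<d(A)$.

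Write $T_A$ for the monoid $\CF(A,A)$, $G_A$ for its group of units, and $N_A$ for the ideal of nonunits. Let $I_A\subseteq N_A$ be the ideal of endomorphisms that factor through a proper retract of $A$. Since idempotents split, $I_A$ contains every idempotent of $T_A$ other than $1$.

\begin{lemma}\label{idempotents}
Every idempotent $z\in RN_A$ lies in $RI_A$.
\end{lemma}
\begin{proof}
Let $X$ be the part of the support of $z$ outside $I_A$, and suppose it is nonempty. Since $z^2=z$ and $I_A$ is an ideal, each element of $X$ is a product of two elements of $X$. Lemma~\ref{findidempotent} gives $x\in X$ and an idempotent $s\in N_A$ with $sx=x$. Then $s\in I_A$, so $x\in I_A$, a contradiction.
\end{proof}

The ring $RT_A/RN_A\cong RG_A$ has no nontrivial idempotents. So there is exactly one index $i=i(A)$ with $z^i_A\notin RN_A$, and it depends only on the isomorphism class of $A$. Put $p_A=z^{i(A)}_A$. By Lemma~\ref{idempotents},
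\begin{equation}\label{inI}
1-p_A\in RI_A,\qquad\text{and}\qquad z^i_A\in RI_A\ \text{ for } i\ne i(A).
\end{equation}

\begin{lemma}\label{support}
Each $z^i_A$ is a linear combination of endomorphisms that factor through retracts $C$ of $A$ with $i(C)=i$.
\end{lemma}
\begin{proof}
Use induction on $d(A)$. If $i=i(A)$, take $C=A$. Otherwise \eqref{inI} gives $z^i_A=\sum_jc_jf_jg_j$, where $c_j\in R$, $g_j\colon A\to B_j$, $f_j\colon B_j\to A$, and the $B_j$ are proper retracts of $A$. Then $z^i_A=z^i_Az^i_A=\sum_jc_jf_jz^i_{B_j}g_j$, and the inductive hypothesis applies to each $B_j$.
\end{proof}

We need one test functor for each object $C$. For $f\colon C\to A$, let $w_f\colon\CF(A,C)\to K$ be the indicator function of the set of $g$ with $gf$ invertible. Let $W_CA$ be the $K$-span of these functions. Precomposition makes $W_C$ a functor, with $h\cdot w_f=w_{hf}$. Notice that $w_f=0$ unless $f$ is a split monomorphism, in which case $w_f$ depends only on the split subobject that $f$ represents. In particular:
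\begin{itemize}
\item $W_CA=0$ unless $C$ is a retract of $A$;
\item $W_CC=Kw_1$ is one-dimensional, with $G_C$ acting as $1$ and $N_C$ as $0$.
\end{itemize}
Now $w_1$ generates $W_C$ and is fixed by $p_C$, so $z^{i(C)}$ acts on $W_C$ as the identity. By M2 and M3,
\[
W_C\cong P_i(-)\otimes_{RH_i}V_C,\qquad i=i(C),
\]
for a nonzero $KH_i$-module $V_C$.

\begin{lemma}\label{bijection}
The function $C\mapsto i(C)$ is a bijection from the isomorphism classes of objects of $\CF$ to $\Omega$. Moreover $\varepsilon(P_{i(C)}C)=\dim V_C=1$ for every $C$.
\end{lemma}
\begin{proof}
Fix $i$, and let $\CO$ be the set of objects $C$ with $i(C)=i$. By M2, choose $A_1,\dots,A_k$ such that $RH_i$ is a summand of $\bigoplus_jP_iA_j$. Some $z^i_{A_j}$ is nonzero, so $\CO$ is nonempty by Lemma~\ref{support}.

For $C\in\CO$, the space $V_C$ is a summand of $\bigoplus_jW_CA_j$. Hence $C$ is a retract of some $A_j$, and $d$ is bounded on $\CO$. Choose $C\in\CO$ with $d(C)$ largest. Then $W_CC'=0$ for every $C'\in\CO$ not isomorphic to $C$. By Lemma~\ref{support}, the identity map $W_C(z^i_A)$ of $W_CA$ is a finite linear combination of maps that factor through spaces of dimension at most $1$. So every $W_CA$ is finite-dimensional, and hence so is $V_C$. Lemma~\ref{swan} now gives
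\[
\dim W_CA=\varepsilon(P_iA)\dim V_C\qquad\text{for all } A .
\]
Taking $A=C$ we find $\varepsilon(P_iC)=\dim V_C=1$.

Suppose that $C'\in\CO$ is not isomorphic to $C$. Taking $A=C'$ we find $\varepsilon(P_iC')=0$. By \eqref{weakbass} and Lemma~\ref{kaplansky}, $P_iC'=0$. This contradicts $z^i_{C'}\ne0$.
\end{proof}

\begin{remark}\label{nobass}
The last step is the only use of Theorem~\ref{bass} in this section. It can be avoided if each object has finitely many split subobjects. For then every $W_{C'}A$ is finite-dimensional, hence so is $V_{C'}$, and Lemma~\ref{swan} gives the contradiction $1=\dim W_{C'}C'=\varepsilon(P_iC')\dim V_{C'}=0$.
\end{remark}

From now on write $z^C$ for $z^{i(C)}$, so that $p_A=z^A_A$. By Lemmas~\ref{support} and \ref{bijection}, for any objects $B$ and $C$ there is a finite expression
\begin{equation}\label{expansion}
z^C_B=\sum_jc_j\,a_jb_j,\qquad c_j\in R,\quad b_j\colon B\to C,\quad a_j\colon C\to B .
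\end{equation}

\begin{lemma}\label{structure}
\begin{itemize}
\item[(a)] $z^C_B\ne0$ if and only if $C$ is a retract of $B$.
\item[(b)] If $t\in T_A$ factors through an object of which $A$ is not a retract, then $p_At=0$ and $t\in I_A$.
\item[(c)] The algebra $\Lambda_A=RT_A/RI_A$ is isomorphic to $\End(P_{i(A)}A)$, and $P_{i(A)}A$ is a progenerator.
\item[(d)] If $m\colon C\to B$ satisfies $ms\ne m$ for all $s\in I_C$, then $m=a_jb_jm$ for some $j$ in \eqref{expansion}.
\item[(e)] Each object has finitely many split subobjects.
\end{itemize}
\end{lemma}
\begin{proof}
(a) One direction follows from Lemmas~\ref{support} and \ref{bijection}. Conversely, if $m\colon C\to B$ is monic, then $z^C_Bm=mp_C\ne0$.

(b) If $t=fg$ factors through such an object $B$, then $p_At=fz^A_Bg=0$ by (a). So $t=(1-p_A)t\in RI_A$.

(c) The projection $RT_A\to\End(P_{i(A)}A)$ is surjective with kernel $(1-p_A)RT_A$. This kernel is contained in $RI_A$ by \eqref{inI}, and contains it by (b). By \eqref{expansion}, every $P_{i(A)}B$ is a summand of a finite power of $P_{i(A)}A$. Now use M2.

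(d) By \eqref{inI}, the coefficient of $m$ in $mp_C$ is $1$. But $mp_C=z^C_Bm=\sum_jc_ja_jb_jm$.

(e) By (a) and M1, an object $B$ has finitely many retracts $C$ up to isomorphism. A split monomorphism $m\colon C\to B$ satisfies the hypothesis of (d), so $m=a_j(b_jm)$ for some $j$. The endomorphism $b_jm$ is then a split monomorphism, hence invertible. So $m$ represents the same subobject as $a_j$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $I_A=N_A$ for every object $A$. Then the split epimorphisms and split monomorphisms form a proper factorization system that satisfies Street's conditions over $\Z$.
\end{proposition}
\begin{proof}
Given $f\colon A\to B$, choose a factorization $f=me$ through an object $C$ with $d(C)$ least. By minimality, $ms\ne m$ for all $s\in I_C$. So Lemma~\ref{structure}(d) gives $m=a_j(b_jm)$ for some $j$. By minimality again, $b_jm\notin I_C=N_C$. Thus $b_jm$ is invertible and $m$ is a split monomorphism. Dually, $e$ is a split epimorphism. Lemma~\ref{fs} provides the factorization system $(\CE,\CM)$, and Lemma~\ref{structure}(e) the finiteness of subobjects.

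Next we check the Idempotent Axiom over $R$. Conditions p0 and p3 are clear. Condition p4 follows from \eqref{inI}, since an endomorphism in $\CE$ or $\CM$ is invertible. If $f=me\notin\CM$, then the codomain $C$ of $e$ is a proper retract of $A$. So $ep_A=z^A_Ce=0$ by Lemma~\ref{structure}(a). This is p1, and p2 is dual.

It remains to see that $p_A$ has integer coefficients. Let $Y$ be the additive subgroup of $R$ generated by these coefficients and $1$. Since $R\cap\Q=\Z$, the finitely generated group $Y/\Z$ is torsion-free. So there is an additive retraction $Y\to\Z$. Applying it to the coefficients of $p_A$ gives $q\in\Z T_A$ with $1-q\in\Z N_A$ and $N_Aq=0$. Then $(1-p_A)q=0$ and $p_A(1-q)=0$, whence $q=p_Aq=p_A$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be an integral domain in which no prime number is invertible. Let $\CF$ be an idempotent complete category such that $\CF$ or $\CF^{\mathrm{op}}$ has the Fitting property. The following are equivalent.
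\begin{itemize}
\item[(i)] Some groupoid suffices for $\CF$ over $R$.
\item[(ii)] The split epimorphisms and split monomorphisms of $\CF$ form a proper factorization system, each object has finitely many $\CM$-subobjects, and the Idempotent Axiom holds over $\Z$.
\item[(iii)] The core groupoid suffices for $\CF$ over every commutative ring.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{street} shows that (ii) implies (iii), and (iii) trivially implies (i). Assume (i). By Proposition~\ref{reduction} it is enough to prove that $I_A=N_A$. We treat the case where $\CF$ has the Fitting property; the other is symmetric.

Let $t\in T_A$ fail to be an epimorphism. For every $s\in T_A$, the composite $ts$ is not an epimorphism either, so it is nilpotent in $\Lambda_A$ by Lemma~\ref{structure}(b). By Lemmas~\ref{structure}(c) and \ref{kaplansky}(c), $t$ is zero in $\Lambda_A$; that is, $t\in I_A$. On the other hand, an epimorphism $t$ has $p_At\ne0$ and so is not in $I_A$.

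Therefore $T=T_A\setminus I_A$ is the monoid of epimorphisms $A\to A$, and $\Lambda_A\cong RT$. By Lemma~\ref{structure}(c) and Proposition~\ref{monoid}, $T$ is a group. Hence $I_A=N_A$.
\end{proof}

By Lemma~\ref{fs} and Proposition~\ref{fittingexamples}, condition (ii) implies both hypotheses on $\CF$. The same two results give the converse of Theorem~\ref{street} in its own setting.

\begin{corollary}\label{converse}
Let $(\CE,\CM)$ be a proper factorization system on $\CF$ in which all endomorphisms in $\CM$, or all endomorphisms in $\CE$, are invertible. Then some groupoid suffices for $\CF$ over $R$ if and only if each object has finitely many $\CM$-subobjects and the Idempotent Axiom holds.
\end{corollary}

\begin{corollary}\label{unique}
In Theorem~\ref{main}, suppose that $\CH$ suffices over $R$. Then the components of $\CH$ correspond bijectively to those of $\CG$, and corresponding vertex groups have Morita equivalent algebras. Every $R$-linear equivalence $[\CH,\CV]\to[\CF,\CV]$ is isomorphic to a product of such Morita equivalences followed by $\widehat M$.
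\end{corollary}
\begin{proof}
Use Lemma~\ref{bijection} and the isomorphisms $RG_A\cong\Lambda_A\cong\End(P_{i(A)}A)$. By M3, the given equivalence followed by the inverse of $\widehat M$ sends $(V_i)$ to $(P_{i(A)}A\otimes V_{i(A)})_A$.
\end{proof}

\section{Dispensing with the Fitting property}\label{automatic}

Nothing before Theorem~\ref{main} in Section~\ref{mainsection} used the Fitting property. Here are some other ways to reach the equality $I_A=N_A$. We keep the notation of that section, and use Theorem~\ref{bass} freely.

A group is \emph{locally indicable} when each of its nontrivial finitely generated subgroups maps onto $\Z$; the notion goes back to Higman \cite{Higman}. Jaikin-Zapirain and L\'opez-\'Alvarez \cite[Theorem 1.1]{JL} proved that, if $H$ is locally indicable, then $\rk x$ is an integer for every matrix $x$ over $\C H$.

\begin{theorem}\label{cases}
Conditions (i)--(iii) of Theorem~\ref{main} are equivalent for every idempotent complete category $\CF$ of one of the following kinds:
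\begin{itemize}
\item[(a)] $\CF$ is von Neumann regular;
\item[(b)] $\CF$ has binary products or binary coproducts;
\item[(c)] the only automorphisms in $\CF$ are identities.
\end{itemize}
\end{theorem}
\begin{proof}
Only the implication from (i) to (ii) needs proof, so assume (i).

(a) If $t\in N_A$ and $tst=t$, then $ts$ is an idempotent in $N_A$. So $t\in I_A$, and Proposition~\ref{reduction} applies.

(b) The graphs of distinct morphisms $A\to B$ are distinct split subobjects of $A\times B$. So hom-sets are finite by Lemma~\ref{structure}(e). For coproducts, apply this to $\CF^{\mathrm{op}}$. Now use Proposition~\ref{fittingexamples}(b) and Theorem~\ref{main}.

(c) Fix $A$, and put $H=H_{i(A)}$ and $P=P_{i(A)}A$. We have $\End P\cong\Lambda_A=R1\oplus J$, where the ideal $J$ has basis $N_A\setminus I_A$. We claim that $H$ is locally indicable.

Since $P$ is a progenerator, $RH\cong fM_n(\Lambda_A)f$ for some idempotent matrix $f$. The reduction of $f$ modulo $J$ has rank $\dim V_A=1$. So reduction modulo $J$ is an algebra map $\chi\colon RH\to R$ whose kernel lies in $M_n(J)$. After replacing each $h\in H$ by $\chi(h)^{-1}h$, we may suppose that $\chi$ is the augmentation.

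Suppose that $H_0\le H$ is nontrivial and finitely generated, with finite abelianization. Choose generators $h_1,\dots,h_k$, closed under inverses. The augmentation ideal $\mathfrak a$ of $KH_0$ is spanned by the nonempty products of the elements $h_j-1$, and $\mathfrak a/\mathfrak a^2\cong H_0^{\mathrm{ab}}\otimes K=0$. So each $h_j-1$ is a $K$-linear combination of products of two or more of these elements. Regard the $h_j-1$ as matrices over $J$, and let $X\subseteq N_A\setminus I_A$ be the finite nonempty set of basis elements occurring in their entries. Then each element of $X$ is a product of two or more elements of $X$. Lemma~\ref{findidempotent} gives $x\in X$ and an idempotent $s\in N_A$ with $sx=x$. So $x\in I_A$, a contradiction. This proves the claim.

Write $\End P=eM_m(RH)e$. By Lemma~\ref{bijection} and \eqref{weakbass}, $\rk e=1$. By \cite{JL}, every nonzero element of $\End P$ has rank $1$, and so its range is dense in the range of $e$. Hence $\Lambda_A$ has no zero divisors. Thus $T_A\setminus I_A$ is a submonoid of $T_A$ whose algebra is $\Lambda_A$. It is a group by Proposition~\ref{monoid}. So $I_A=N_A$, and Proposition~\ref{reduction} applies.
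\end{proof}

\begin{example}
Binary products and coproducts pass to the idempotent completion. So the proof of (b) shows that no groupoid suffices over $\Z$ for a category that has binary products or coproducts and an infinite hom-set. This covers finitely generated free groups, and finitely generated free modules over any infinite ring.
\end{example}

We can also restrict the equivalence instead of the category.

\begin{proposition}\label{retract}
An idempotent complete category $\CF$ satisfies condition (ii) of Theorem~\ref{main} if and only if some retract of the restriction functor $[\CF,\CV]\to[\CG,\CV]$ is an equivalence.
\end{proposition}
\begin{proof}
One direction is Theorem~\ref{street}. Conversely, by the Yoneda lemma a retract of restriction has the form $F\mapsto(e_AFA)_A$, for idempotents $e_A\in RT_A$ that commute with isomorphisms. If it is an equivalence, then it matches $R\CF(A,-)e_A$ with $R\CG(A,-)$. So $u\mapsto ue_A$ is an isomorphism $RG_A\to e_ART_Ae_A$.

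Take $\CH=\CG$ in Section~\ref{mainsection}. By Lemma~\ref{bijection} there is a permutation $\kappa$ of the isomorphism classes of objects such that $i(\kappa A)$ is the component of $A$. Then $0\ne e_A=z^{\kappa A}_Ae_A$, so $\kappa A$ is a retract of $A$. Induction on $d(A)$ shows that $\kappa$ is the identity: if $\kappa A$ were a proper retract, we would have $\kappa\kappa A=\kappa A$, contrary to injectivity.

So $e_A$ is a nonzero idempotent endomorphism of $P_{i(A)}A$. This module has $\tau=1$, and therefore $e_A=p_A$. Hence $RG_A\to\Lambda_A$ is surjective, which means that $I_A=N_A$. Apply Proposition~\ref{reduction}.
\end{proof}

\begin{remark}\label{open}
One would like Theorem~\ref{main} for all idempotent complete categories. By Lemma~\ref{structure}(c) and Proposition~\ref{reduction}, over $\Z$ this comes down to the following question, which we cannot answer. Let $T$ be a monoid with zero whose only idempotents are $0$ and $1$, and suppose that $\Z T/\Z0$ is Morita equivalent to an integral group ring. Must every nonzero element of $T$ be invertible? The proofs above show that the answer is yes if $T$ has no zero divisors, if its nonunits are nilpotent, or if its group of units is trivial.
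\end{remark}

\section{Other rings of coefficients}\label{other}

\emph{In this section $R$ is any nonzero commutative ring.} We first show that the hypothesis on $R$ in Theorem~\ref{main} is the best possible among integral domains.

\begin{proposition}\label{sharp}
Suppose that a prime $p$ is invertible in $R$. Then there is a category with a proper factorization system and the Fitting property for which the core suffices over $R$, although one object has infinitely many subobjects and the Idempotent Axiom fails.
\end{proposition}
\begin{proof}
Put $Q=\mathbb F_p^\times$ and $L=\mathbb F_p\rtimes Q$, and let $\zeta$ be a primitive $p$-th root of unity. The extension $\Z[1/p]\subseteq\Z[1/p,\zeta]$ is a Galois extension of rings with group $Q$, so its skew group ring is $M_{p-1}(\Z[1/p])$. It follows that
\[
RL\cong RQ\times M_{p-1}(R).
\]
Let $S$ be the monoid consisting of the disjoint union of $Q$, the matrix units $e_{ab}$ for $a,b\in Q$, and a zero. The group $Q$ multiplies the matrix units as the permutation matrices of its regular representation do. The algebra $RS/R0$ has the unital ideal $M_{p-1}(R)$, with quotient $RQ$. So $RS/R0\cong RL$.

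Let $T$ consist of a zero together with all sequences of nonzero elements of $S$ that are eventually $1$. Multiply componentwise, declaring a product to be zero when one of its components is. Then $T$ is locally finite and von Neumann regular, and $RT/R0$ is the infinite tensor power of $RL$. Hence
\[
RT\cong R\times R\Bigl[\,\bigoplus_{\mathbb N}L\Bigr].
\]
So a groupoid $\CH_0$ with two objects suffices for the idempotent completion $\CF_0$ of $T$. By Lemma~\ref{fs} and Proposition~\ref{fittingexamples}, $\CF_0$ has a proper factorization system and the Fitting property.

Let $A$ be the object with endomorphism monoid $T$. Let $t_n\in T$ be the idempotent with $e_{11}$ in position $n$ and $1$ elsewhere. The $t_n$ are not monic, and their images are distinct subobjects of $A$. Any $p_A$ satisfying p4 involves only finitely many positions. So, for large $n$, the coefficient of $t_n$ in $t_np_A$ is $1$, and p1 fails.

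Finally, let $\CG_0$ be the core of $\CF_0$, and let $\CK$ be the disjoint union of countably many copies of $\CG_0\sqcup\CH_0$. The groupoid $\CH_0\sqcup\CK$ suffices for $\CF=\CF_0\sqcup\CK$, and it is isomorphic to the core $\CG_0\sqcup\CK$.
\end{proof}

That example has infinite hom-sets. With finite hom-sets, as in Kuhn's theorem, no restriction on the ring is needed. The argument below adapts the self-injectivity argument familiar for finite regular monoids over a field (compare \cite[Chapter 15]{Steinberg}). The passage from a splitting to an idempotent is as in \cite{Street,Li2}.

\begin{theorem}\label{finite}
Let $\CF$ have finite hom-sets and a proper factorization system. Some groupoid suffices for $\CF$ over $R$ if and only if Street's conditions hold over $R$.
\end{theorem}
\begin{proof}
Suppose that $\CH$ suffices, and take $P_i$ and $z^i_A$ as in M1--M3. By M1 and M2, each $RH_i$ is a finitely generated $R$-module, so each $H_i$ is finite. Since hom-sets are finite, monic or epic endomorphisms are invertible, and objects that are retracts of each other are isomorphic.

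Let $k$ be a residue field of $R$, and form the functors $W_C$ over $k$. Every proper subfunctor of $W_C$ vanishes at $C$. So $W_C$ has a simple quotient $S_C$, which is nonzero at $C$ and zero at objects of which $C$ is not a retract. Hence $S_C$ determines $C$ up to isomorphism. It corresponds to a simple $kH_i$-module for some $i$ with $z^i_C\ne0$. If there is a monomorphism $C\to A$ or an epimorphism $A\to C$, then $z^i_A\ne0$ too. For a given $A$ there are finitely many such $i$, and each $kH_i$ has finitely many simple modules. So $A$ has finitely many $\CM$-subobjects and finitely many $\CE$-quotients.

Let $M_A$ be the quotient of $R\CF(A,-)$ by the subfunctor $M'_A$ spanned by the morphisms not in $\CM$. We show that $M_A$ is projective, by induction on the number of quotients of $A$. Sorting morphisms by their $\CE$-parts gives $M'_A$ a finite filtration with factors $M_C$, one for each proper quotient $A\to C$. So $M'_A$ is projective. Consider the exact sequence
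\[
0\to M'_A\to R\CF(A,-)\to M_A\to0
\]
and transport it to $RH_i$-modules. Its last term is then $R$-projective, by M2, so the sequence splits over $R$. A projective module over the algebra of a finite group is injective relative to $R$-split sequences. So the sequence splits, completing the induction.

A section sends the class of $1_A$ to an element $p_A$ satisfying p1 and p4. Dually there is an element $\bar p_A$ satisfying p2 and p4. For any such pair, $(1-\bar p_A)p_A=0=\bar p_A(1-p_A)$, so $p_A=\bar p_Ap_A=\bar p_A$. This gives p0 and p2. It also shows that $p_A$ is unique, which gives p3.

The converse is Theorem~\ref{street}.
\end{proof}

\begin{remark}
In Theorem~\ref{finite} the factorization system has to be assumed. Over $\mathbb F_p$, the monoid $\{1,x,\dots,x^{p-1},0\}$ with $x^p=0$ has algebra $\mathbb F_p\times\mathbb F_p[\Z/p]$. So a groupoid suffices for its idempotent completion, in which $x$ is not an epimorphism followed by a monomorphism.
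\end{remark}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, Euler characteristics and characters of discrete groups, \emph{Invent. Math.} 35 (1976), 155--196.

\bibitem{BV} M. Burger and A. Valette, Idempotents in complex group rings: theorems of Zalesskii and Bass revisited, \emph{J. Lie Theory} 8 (1998), 219--228.

\bibitem{CEF} T. Church, J. S. Ellenberg and B. Farb, FI-modules and stability for representations of symmetric groups, \emph{Duke Math. J.} 164 (2015), 1833--1910.

\bibitem{Cliff} G. H. Cliff, Zero divisors and idempotents in group rings, \emph{Canad. J. Math.} 32 (1980), 596--602.

\bibitem{Coleman} D. B. Coleman, Semigroup algebras that are group algebras, \emph{Pacific J. Math.} 24 (1968), 247--256.

\bibitem{Higman} G. Higman, The units of group-rings, \emph{Proc. London Math. Soc.} (2) 46 (1940), 231--248.

\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, The strong Atiyah and L\"uck approximation conjectures for one-relator groups, \emph{Math. Ann.} 376 (2020), 1741--1793.

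\bibitem{Kovacs} L. G. Kov\'acs, Semigroup algebras of the full matrix semigroup over a finite field, \emph{Proc. Amer. Math. Soc.} 116 (1992), 911--919.

\bibitem{Kuhn} N. J. Kuhn, Generic representation theory of finite fields in nondescribing characteristic, \emph{Adv. Math.} 272 (2015), 598--610.

\bibitem{LS} S. Lack and R. Street, Combinatorial categorical equivalences of Dold--Kan type, \emph{J. Pure Appl. Algebra} 219 (2015), 4343--4367.

\bibitem{Li1} L. Li, Standard modules and Dold--Kan correspondences for generalized Reedy categories, arXiv:2607.12499.

\bibitem{Li2} L. Li, Normalization graphs and Dold--Kan equivalences for generalized Reedy categories, arXiv:2609.38992.

\bibitem{Linnell} P. A. Linnell, Decomposition of augmentation ideals and relation modules, \emph{Proc. London Math. Soc.} (3) 47 (1983), 83--127.

\bibitem{Luck} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

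\bibitem{OpenAI} OpenAI, The Bass trace conjecture and the characteristic-zero Kaplansky idempotent conjecture, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{Steinberg} B. Steinberg, \emph{Representation Theory of Finite Monoids}, Springer, 2016.

\bibitem{Street} R. Street, The core groupoid can suffice, arXiv preprint, 2022.

\bibitem{Swan} R. G. Swan, Induced representations and projective modules, \emph{Ann. of Math.} (2) 71 (1960), 552--578.

\end{thebibliography}

\end{document}
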